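\documentclass[hidelinks]{article}
\usepackage[utf8]{inputenc}
\usepackage{titlesec}
\usepackage[a4paper]{geometry}
\usepackage[indent=15pt]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[breaklinks=true]{hyperref}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}

\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}
\title{\vspace{-2em}A Direct Proof of the Sum of Squares Decomposition\\ in H\"older Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that for \(k\leq3\), every non-negative \(C^{k,\alpha}(\R^n)\) function is a sum of squares of functions with half as much regularity. The proof uses no induction on the dimension, no implicit function theorem and no colouring argument. It produces \(n+1\) squares, in place of the earlier bound \(2^{n^2+n-1}\), and this number is optimal for \(k=2\) and \(k=3\).
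\end{abstract}

\section{Introduction}

Let \(f\) be a non-negative function in \(C^{k,\alpha}(\R^n)\), where \(\alpha\in(0,1]\). We wish to write \(f\) as a sum of squares (SOS) of functions that keep half of its smoothness. As in MacDonald \cite{Mac}, a function is called \emph{half-regular} if it lies in
\[
    C^\frac{k+\alpha}{2}(\R^n)=\begin{cases} C^{\frac{k}{2},\frac{\alpha}{2}}(\R^n) & k\textrm{ even}, \\ C^{\frac{k-1}{2},\frac{1+\alpha}{2}}(\R^n) & k\textrm{ odd}.\end{cases}
\]
For \(k\leq3\), let \(m(n,k,\alpha)\) be the least number of half-regular squares that suffices for every such \(f\).

The finiteness of \(m(n,3,1)\) goes back to Fefferman \& Phong \cite{FP}. Detailed proofs and refinements are given by Guan \cite{Guan}, Tataru \cite{Tataru}, Lerner \& Morimoto \cite{LM} and Korobenko \& Sawyer \cite{KS}. Bony \cite{Bony} showed that two squares suffice on the line, while the examples of Bony, Broglia, Colombini \& Pernazza \cite{BBCP} show that the restriction \(k\leq3\) is needed in general. The closest result to ours is \cite[Thm.~1]{Mac}, which states that \(m(n,k,\alpha)\leq2^{n^2+n-1}\) for all \(k\leq3\). Under the extra hypothesis that the Hessian is positive definite at every zero, Marteau-Ferey, Bach \& Rudi \cite{MBR} write a non-negative \(C^p\) function as a sum of \(n+1\) squares of \(C^{p-2}\) functions.

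The proofs of the Fefferman--Phong theorem known to us all remove one variable at a time. One localizes to a cube, minimizes \(f\) along a direction of convexity by the implicit function theorem, and proves that the minimum value is again of class \(C^{k,\alpha}\). One then extends this function, applies an inductive hypothesis, and colours the cubes to collect the pieces into finitely many squares. To reach the stated bound, \cite{Mac} also needs estimates of chromatic numbers and Bony's theorem on the line. We dispense with all of these steps and prove the following.

\begin{thm}\label{main}
Let \(0\leq k\leq3\), \(\alpha\in(0,1]\) and \(n\geq1\). Every non-negative \(f\in C^{k,\alpha}(\R^n)\) can be written as \(f=g_1^2+\cdots+g_{n+1}^2\) with \(g_1,\dots,g_{n+1}\in C^\frac{k+\alpha}{2}(\R^n)\). In particular,
\[
    m(n,k,\alpha)\leq n+1\leq 2^{n^2+n-1}.
\]
\end{thm}

The next two statements show that this determines \(m(n,k,\alpha)\) for every \(k\leq3\). The second is known, see \cite{Glaeser} and \cite[Thm.~4]{Mac}; we prove it to keep the paper self-contained.

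\begin{thm}\label{sharp}
If \(k\in\{2,3\}\), \(\alpha\in(0,1]\) and \(n\geq1\), then \(m(n,k,\alpha)=n+1\).
\end{thm}

\begin{thm}\label{low}
If \(k\in\{0,1\}\) and \(f\in C^{k,\alpha}(\R^n)\) is non-negative, then \(\sqrt f\in C^\frac{k+\alpha}{2}(\R^n)\).
\end{thm}

The idea behind Theorem \ref{main} is to treat all \(n\) directions at once. Near each point we complete the square in a Taylor polynomial of \(f\). This gives a polynomial map \(G_j\) with values in \(\R^n\) for which \(f-|G_j|^2\) is small and positive. The linear part of \(G_j\) is a \emph{symmetric} square root of half the Hessian, and this forces neighbouring maps to be close. They can therefore be averaged by an ordinary partition of unity, \(G=\sum\psi_jG_j\). By convexity, averaging does not spoil the lower bound on the remainder. The components of \(G\) give \(n\) of the functions, and \((f-|G|^2)^{1/2}\) is the last.

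Sections 2 and 3 contain elementary preliminaries, and Section 4 constructs the local maps. Theorems \ref{main}, \ref{sharp} and \ref{low} are proved in Sections 5, 6 and 7.

Several ingredients are borrowed. Localizing at a scale determined by \(f\) is the idea of Fefferman \& Phong, although our scale is a different one, defined by an inf-convolution as in Moreau \cite{Moreau}. The gluing is that of Whitney's extension theorem \cite{Whitney}. Positive combinations of Taylor expansions are used to cancel odd terms in \cite{Bony,Mac}. Lemma \ref{matrix} is a relative of the Araki--Yamagami inequality \cite{AY} and of the Lipschitz estimate for matrix square roots in \cite{PS}. Polynomial questions related to Lemma \ref{square} are studied by Zhu \& Cartis \cite{ZC}, and the rescaling in Section 6 is in the spirit of the counterexamples in \cite{BBCP}. No result from these papers is used in our proofs.

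\section{Preliminaries}

\subsection*{H\"older Spaces}

We write \(|\cdot|\) for the Euclidean norm of a vector, matrix or tensor, \(B(x,r)\) for an open ball, and
\[
    [u]_\gamma=\sup_{x\neq z}\frac{|u(x)-u(z)|}{|x-z|^\gamma}.
\]
As in \cite{Mac}, \(C^{k,\alpha}(\R^n)\) consists of the \(C^k\) functions with \([\nabla^kf]_\alpha<\infty\); no boundedness is assumed. Throughout,
\[
    s=k+\alpha,\qquad \sigma=s/2,
\]
and \(C\) denotes a positive constant depending only on \(n\), \(k\) and \(\alpha\). If \(k\in\{2,3\}\), then \(1<\sigma\leq2\) and the half-regular space is \(C^{1,\sigma-1}(\R^n)\).

Let \(P_y(v)\) be the Taylor polynomial of degree \(k\) of \(v\mapsto f(y+v)\). By Taylor's theorem, after multiplying \(f\) by a positive constant we may assume that
\begin{equation}\label{taylor}
    \big|\nabla_v^\ell\big(f(y+v)-P_y(v)\big)\big|\leq|v|^{s-\ell}\qquad(y,v\in\R^n,\ 0\leq\ell\leq k).
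\end{equation}
This normalization is preserved by adding a constant to \(f\), by orthogonal changes of variables, and by the rescaling \(f\mapsto\delta^{-s}f(y+\delta\,\cdot\,)\).

We use the Arzel\`a--Ascoli theorem in the following form.

\begin{lem}\label{compact}
Let \(\gamma\in(0,1]\), and let \(h_j:\R^n\to\R^p\) be \(C^1\) maps, uniformly bounded on the unit ball, with \(\limsup_j[\nabla h_j]_\gamma\leq M<\infty\). Then a subsequence converges locally in \(C^1\) to a map \(h\) with \([\nabla h]_\gamma\leq M\).
\end{lem}

\begin{proof}
For \(|v|<1\) we have \(|\nabla h_j(0)v|\leq|h_j(v)-h_j(0)|+[\nabla h_j]_\gamma\). So, for large \(j\), the maps \(h_j\) and \(\nabla h_j\) are uniformly bounded and equicontinuous on each ball.
\end{proof}

\subsection*{A Matrix Inequality}

A positive semidefinite symmetric matrix \(A\) is determined by the lengths \(|Av|\). We need a stable version of this fact.

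\begin{lem}\label{matrix}
Let \(A\) and \(B\) be positive semidefinite symmetric \(n\times n\) matrices, and let \(\varepsilon>0\). If \(\big||Av|-|Bv|\big|\leq\varepsilon|v|\) for all \(v\in\R^n\), then \(|A-B|\leq4n\varepsilon\).
\end{lem}

\begin{proof}
Take unit eigenvectors \(Au=au\) and \(Bu'=bu'\). Then \(|Bu|\leq a+\varepsilon\) and \(|Au'|\leq b+\varepsilon\), so for \(v=u\pm u'\) we have
\[
    |\langle(A^2-B^2)v,v\rangle|\leq\varepsilon|v|\,(|Av|+|Bv|)\leq4\varepsilon(a+b+\varepsilon).
\]
Polarization gives
\[
    (a+b)\,|\langle(A-B)u,u'\rangle|=|\langle(A^2-B^2)u,u'\rangle|\leq2\varepsilon(a+b+\varepsilon).
\]
Hence \(|\langle(A-B)u,u'\rangle|\leq4\varepsilon\) if \(a+b\geq\varepsilon\). The same bound holds if \(a+b<\varepsilon\), because \(\langle(A-B)u,u'\rangle=(a-b)\langle u,u'\rangle\). Now let \(u\) and \(u'\) run through orthonormal eigenbases of \(A\) and \(B\).
\end{proof}

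\section{Partition of Unity}

We need only the standard Whitney construction.

\begin{lem}\label{partition}
Let \(r:\R^n\to(0,\infty)\) be \(\frac12\)-Lipschitz. There are balls \(B_j=B(x_j,r(x_j))\) and non-negative functions \(\psi_j\in C_c^\infty(B_j)\) with \(\sum_j\psi_j=1\) such that, for every \(z\in\R^n\),
\begin{itemize}
    \item[(1)] \(B(z,r(z))\) meets at most \(C\) of the balls \(B_j\),
    \item[(2)] \(|\nabla^\ell\psi_j(z)|\leq Cr(z)^{-\ell}\) for \(\ell=0,1,2\).
\end{itemize}
\end{lem}

\begin{proof}
Choose a maximal family of disjoint balls \(B(x_j,r_j/8)\), where \(r_j=r(x_j)\). By maximality, for each \(z\) there is a \(j\) with
\[
    |z-x_j|\leq\tfrac18(r(z)+r_j)\leq\tfrac14r_j+\tfrac1{16}|z-x_j|,
\]
so the balls \(B(x_j,r_j/2)\) cover \(\R^n\). If \(B_j\) meets \(B(z,r(z))\), then \(|r_j-r(z)|\leq\frac12(r_j+r(z))\), that is, \(r(z)/3\leq r_j\leq3r(z)\). Comparing volumes gives (1).

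Fix a non-negative \(\phi\in C_c^\infty(B(0,1))\) equal to \(1\) on \(B(0,\frac12)\). Put \(\phi_j(z)=\phi((z-x_j)/r_j)\) and \(\psi_j=\phi_j/\sum_i\phi_i\). The denominator is at least \(1\), so (2) follows from (1) and the quotient rule.
\end{proof}

\section{Local Decompositions}

In this section \(k\in\{2,3\}\), and \(f\) is strictly positive and satisfies \eqref{taylor}. Let \(S_y\) be the positive semidefinite symmetric matrix obtained from \(\frac12\nabla^2f(y)\) by replacing each eigenvalue \(\lambda\) with \(\sqrt{|\lambda|}\). We first complete the square at a point where \(f\) is small.

\begin{lem}\label{square}
There is a constant \(C_0=C_0(n,k,\alpha)\geq1\) with the following property. If \(\delta>0\) and \(f(y)\leq\delta^s\), then
\[
    f(y+v)=f(y)+\nabla f(y)\cdot v+|S_yv+w(v)|^2+R(v),
\]
where the components of \(w:\R^n\to\R^n\) are quadratic forms, and for \(|v|\leq2\delta\) and \(\ell=0,1,2\),
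\[
    |\nabla^\ell w(v)|\leq C_0\delta^{\sigma-2}|v|^{2-\ell},\qquad|\nabla^\ell R(v)|\leq C_0\delta^{s-2}|v|^{2-\ell}.
\]
\end{lem}

\begin{proof}
Passing to \(\delta^{-s}f(y+\delta\,\cdot\,)\) replaces \(S_y\) with \(\delta^{1-\sigma}S_y\) and reduces us to \(y=0\), \(\delta=1\). Choose orthonormal coordinates in which the Hessian at \(0\) is diagonal and \(S=S_0=\operatorname{diag}(\mu_1,\dots,\mu_n)\) with \(\mu_1\geq\cdots\geq\mu_n\). Let \(q\) and \(c\) be the quadratic and cubic parts of \(P_0\), with \(c=0\) if \(k=2\).

The linear terms cancel in \(f(2v)+2f(-v)\). Since \(f(0)\leq1\) and \(2^s+2\leq18\), we get from \eqref{taylor} that
\[
    0\leq f(2v)+2f(-v)\leq3+6q(v)+6c(v)+18|v|^s.
\]
Replace \(v\) with \(\pm tv\), where now \(|v|=1\) and \(t\geq1\), and use \(t^s\leq t^4\). This gives
\begin{equation}\label{key}
    |c(v)|\leq\frac{q(v)}t+4t\qquad(|v|=1,\ t\geq1).
\end{equation}
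The choice \(t=1\) shows that the eigenvalues of \(q\) are at least \(-4\), so the form \(q(v)-|Sv|^2\) has coefficients bounded by \(8\). As \(q(v)\leq|Sv|^2\), the choice \(t=1+|Sv|\) shows that
\[
    |c(v)|\leq5(1+|Sv|)\qquad(|v|=1).
\]
For unit vectors with \(v_1=\cdots=v_{i-1}=0\), the right side is at most \(5(1+\mu_i)\). So every monomial of \(c\) involving only \(v_i,\dots,v_n\) has coefficient at most \(C(1+\mu_i)\) in absolute value. Grouping the monomials by their smallest index, we obtain quadratic forms \(w_i\), with coefficients bounded by \(C\), such that
\[
    c(v)=2\sum_{i=1}^n(1+\mu_i)v_iw_i(v)=2\langle Sv+v,w(v)\rangle.
\]
It follows that
\[
    q(v)+c(v)-|Sv+w(v)|^2=\big(q(v)-|Sv|^2\big)+2\langle v,w(v)\rangle-|w(v)|^2.
\]
This polynomial has bounded coefficients and no constant or linear term. The function \(R\) is its sum with \(f-P_0\), so \eqref{taylor} completes the proof.
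\end{proof}

Next we choose a scale and a base point for each \(x\in\R^n\). Set \(K=2C_0\) and
\[
    \rho(x)=\min_{y\in\R^n}\big(f(y)+K^s|x-y|^s\big)^{1/s},
\]
and fix any point \(y_x\) at which the minimum is attained. The function \(\rho\) is positive, and it is \(K\)-Lipschitz by Minkowski's inequality. At the minimizer \(y=y_x\) we have
\begin{equation}\label{critical}
    \nabla f(y)=sK^s|x-y|^{s-2}(x-y),
\end{equation}
and consequently
\begin{equation}\label{base}
    f(y_x)\leq\rho(x)^s,\qquad|x-y_x|\leq\rho(x)/K,\qquad|\nabla f(y_x)|\leq C\rho(x)^{s-1}.
\end{equation}
Define the matrix \(A_x\) and the affine map \(L_x\) by
\[
    A_x=S_{y_x},\qquad L_x(p)=A_x(p-y_x).
\]
These maps are compatible with one another, because the length of each one approximates \(\sqrt f\).

\begin{lem}\label{compatible}
If \(x,z\in\R^n\) and \(d=\rho(x)+|x-z|\), then
\[
    |A_x-A_z|\leq Cd^{\sigma-1}\qquad\textrm{and}\qquad|L_x(z)-L_z(z)|\leq Cd^\sigma.
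\]
\end{lem}

\begin{proof}
Given \(p\in\R^n\), apply Lemma \ref{square} at \(y_x\) with \(\delta=\rho(x)+|p-x|\) and \(v=p-y_x\), noting that \(|v|\leq\delta\). By \eqref{base}, \(f(p)\) differs from \(|L_x(p)+w(v)|^2\) by at most \(C\delta^s\), and \(|w(v)|\leq C\delta^\sigma\). Since \(|\sqrt a-\sqrt b|\leq\sqrt{|a-b|}\), we obtain
\[
    \big|\sqrt{f(p)}-|L_x(p)|\big|\leq C(\rho(x)+|p-x|)^\sigma.
\]
The same holds with \(z\) in place of \(x\), and \(\rho(z)\leq Kd\). Therefore
\[
    \big||L_x(p)|-|L_z(p)|\big|\leq Cd^\sigma\qquad\textrm{whenever }|p-y_x|\leq d.
\]
Taking \(p=y_x\) gives \(|L_z(y_x)|\leq Cd^\sigma\). Taking \(p=y_x+v\) with \(|v|=d\), so that \(L_x(p)=A_xv\) and \(L_z(p)=A_zv+L_z(y_x)\), then gives
\[
    \big||A_xv|-|A_zv|\big|\leq Cd^{\sigma-1}|v|.
\]
By homogeneity this holds for all \(v\), and Lemma \ref{matrix} yields the first estimate. The second follows from \(L_x(z)-L_z(z)=(A_x-A_z)(z-y_x)-L_z(y_x)\) and \(|z-y_x|\leq d\).
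\end{proof}

For a scalar or vector function \(u\) of class \(C^2\), write
\[
    \|u\|_z=|u(z)|+\rho(z)|\nabla u(z)|+\rho(z)^2|\nabla^2u(z)|.
\]
The product rule gives \(\|u\cdot u'\|_z\leq2\|u\|_z\|u'\|_z\). We can now state the local decomposition.

\begin{lem}\label{local}
There is a constant \(\eta=\eta(n,k,\alpha)\in(0,\frac1{2K}]\) with the following property. For each \(x\) there is a polynomial map \(G_x:\R^n\to\R^n\) such that, with \(E_x=f-|G_x|^2\), every \(z\in B(x,\eta\rho(x))\) satisfies
\[
    E_x(z)\geq C^{-1}\rho(z)^s,\qquad\|E_x\|_z\leq C\rho(z)^s,\qquad\|G_x-L_z\|_z\leq C\rho(z)^\sigma.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{square} with \(y=y_x\) and \(\delta=\rho(x)\), and set \(G_x(z)=L_x(z)+w(z-y)\). Then
\[
    E_x(z)=f(y)+\nabla f(y)\cdot(z-y)+R(z-y).
\]
If \(|z-x|\leq\delta\) then \(|z-y|\leq2\delta\), so Lemma \ref{square} and \eqref{base} give
\begin{equation}\label{upper}
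    |\nabla^\ell E_x(z)|\leq C\delta^{s-\ell},\qquad|\nabla^\ell(G_x-L_x)(z)|\leq C\delta^{\sigma-\ell}\qquad(\ell=0,1,2).
\end{equation}
At \(z=x\) the linear term has a favourable sign. Indeed, by \eqref{critical} and \eqref{base},
\[
    E_x(x)\geq f(y)+sK^s|x-y|^s-C_0\delta^{s-2}|x-y|^2\geq\delta^s-C_0K^{-2}\delta^s\geq\tfrac12\delta^s.
\]
By the gradient bound in \eqref{upper}, we can choose \(\eta\leq\frac1{2K}\), independent of \(x\) and \(f\), so that \(E_x\geq\frac14\delta^s\) on \(B(x,\eta\delta)\). On this ball \(\frac12\delta\leq\rho(z)\leq\frac32\delta\), which gives the first two estimates. The third follows from \eqref{upper} and the bound \(\|L_x-L_z\|_z\leq C\rho(z)^\sigma\) supplied by Lemma \ref{compatible}.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{main}}{1}}

The cases \(k\leq1\) are covered by Theorem \ref{low}, so let \(k\in\{2,3\}\) and assume \eqref{taylor}. We will find \(g:\R^n\to\R^{n+1}\) with
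\begin{equation}\label{goal}
    |g|^2=f\qquad\textrm{and}\qquad[\nabla g]_{\sigma-1}\leq C.
\end{equation}
Since \(C\) is independent of \(f\), it suffices to do this for strictly positive \(f\). The general case follows by applying that result to \(f+\frac1j\) and using Lemma \ref{compact}.

Apply Lemma \ref{partition} to \(r=\eta\rho\), so that \(\|\psi_j\|_z\leq C\). With \(G_j=G_{x_j}\) and \(E_j=E_{x_j}\) from Lemma \ref{local}, define
\[
    G=\sum_j\psi_jG_j,\qquad E=f-|G|^2.
\]
The sum is locally finite, and at most \(C\) terms contribute near any point. Because \(\sum_j\psi_j=1\), we have the identities
\[
    G-L_z=\sum_j\psi_j(G_j-L_z),\qquad E=\sum_j\psi_j\big(E_j+|G_j-G|^2\big).
\]
The first identity and Lemma \ref{local} give \(\|G-L_z\|_z\leq C\rho(z)^\sigma\). Hence \(\|G_j-G\|_z\leq C\rho(z)^\sigma\) whenever \(z\in B_j\). The second identity and Lemma \ref{local} now give
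\[
    E(z)\geq C^{-1}\rho(z)^s,\qquad\|E\|_z\leq C\rho(z)^s.
\]
By the chain rule, \(\sqrt E\) is of class \(C^2\) and \(\|\sqrt E\|_z\leq C\rho(z)^\sigma\).

Set \(g=(G,\sqrt E)\), so that \(|g|^2=f\). If \(\tilde A_z\) denotes \(A_z\) with a row of zeros appended, we have shown that
\begin{equation}\label{two}
    |\nabla^2g(z)|\leq C\rho(z)^{\sigma-2},\qquad|\nabla g(z)-\tilde A_z|\leq C\rho(z)^{\sigma-1}.
\end{equation}
Let \(x\neq z\) and \(h=|x-z|\). If \(\rho(x)\geq2Kh\), then \(\rho\geq Kh\geq h\) on the segment from \(x\) to \(z\). As \(\sigma\leq2\), the first bound in \eqref{two} gives \(|\nabla g(x)-\nabla g(z)|\leq Ch^{\sigma-1}\). If instead \(\rho(x)<2Kh\), then \(\rho(z)\leq3Kh\), and the second bound in \eqref{two} together with Lemma \ref{compatible} gives
\[
    |\nabla g(x)-\nabla g(z)|\leq C\rho(x)^{\sigma-1}+|A_x-A_z|+C\rho(z)^{\sigma-1}\leq Ch^{\sigma-1}.
\]
This proves \eqref{goal}. Finally, \(n+1\leq2^n\leq2^{n^2+n-1}\) for all \(n\geq1\).\hfill\qedsymbol

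\section{Proof of Theorem \texorpdfstring{\ref{sharp}}{2}}

By Theorem \ref{main}, we only need a function for which \(n\) squares do not suffice. Let \(\chi\in C_c^\infty(B(0,2))\) be non-negative and equal to \(1\) on \(B(0,1)\). Put \(p_j=(4j,0,\dots,0)\) and
\[
    f(x)=\sum_{j=1}^\infty\chi(x-p_j)\big(|x-p_j|^2+j^{-2}\big).
\]
The terms have disjoint supports and each derivative of \(f\) is bounded, so \(f\in C^{k,\alpha}(\R^n)\).

Suppose that \(f=|g|^2\) for some \(g:\R^n\to\R^n\) with \([\nabla g]_{\sigma-1}<\infty\). The maps \(h_j(x)=j\,g(p_j+x/j)\) satisfy
\[
    |h_j(x)|^2=|x|^2+1\quad\textrm{for }|x|<j,\qquad[\nabla h_j]_{\sigma-1}=j^{1-\sigma}[\nabla g]_{\sigma-1}\to0.
\]
By Lemma \ref{compact}, a subsequence converges to an affine map \(x\mapsto Ax+b\) from \(\R^n\) to itself with \(|Ax+b|^2=|x|^2+1\). Comparing quadratic terms shows that \(A\) is orthogonal. Then \(Ax+b\) vanishes at some point, which is a contradiction.\hfill\qedsymbol

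\section{Proof of Theorem \texorpdfstring{\ref{low}}{3}}

For \(k=0\), use \(|\sqrt a-\sqrt b|\leq\sqrt{|a-b|}\). For \(k=1\), assume \eqref{taylor}, fix \(x\) and \(v\neq0\), and write \(a=\sqrt{f(x)}\) and \(D=|v|^\sigma\). Since \(s\leq2\), for \(t\geq1\) we have
\[
    0\leq f(x-tv)\leq a^2-t\,\nabla f(x)\cdot v+t^2D^2.
\]
The choice \(t=1+a/D\) gives \(\nabla f(x)\cdot v\leq2aD+D^2\), and hence
\[
    f(x+v)\leq a^2+2aD+2D^2\leq(a+2D)^2.
\]
Thus \(\sqrt{f(x+v)}-\sqrt{f(x)}\leq2|v|^\sigma\). Exchanging the two points shows that \([\sqrt f]_\sigma\leq2\).\hfill\qedsymbol

\begin{thebibliography}{99}

\bibitem{AY} H. Araki and S. Yamagami, \emph{An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys., 81 (1981), pp.~89--96.

\bibitem{Bony} J.-M. Bony, \emph{Sommes de carr\'es de fonctions d\'erivables}, Bull. Soc. Math. France, 133 (2005), pp.~619--639.

\bibitem{BBCP} J.-M. Bony, F. Broglia, F. Colombini, and L. Pernazza, \emph{Nonnegative functions as squares or sums of squares}, J. Funct. Anal., 232 (2006), pp.~137--147.

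\bibitem{FP} C. Fefferman and D. H. Phong, \emph{On positivity of pseudo-differential operators}, Proc. Natl. Acad. Sci. USA, 75 (1978), pp.~4673--4674.

\bibitem{Glaeser} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier, 13 (1963), pp.~203--210.

\bibitem{Guan} P. Guan, \emph{\(C^2\) a priori estimates for degenerate Monge--Amp\`ere equations}, Duke Math. J., 86 (1997), pp.~323--346.

\bibitem{KS} L. Korobenko and E. Sawyer, \emph{Sums of squares I: scalar functions}, arXiv:2107.12840 (2021).

\bibitem{LM} N. Lerner and Y. Morimoto, \emph{On the Fefferman--Phong inequality and a Wiener-type algebra of pseudodifferential operators}, Publ. Res. Inst. Math. Sci., 43 (2007), pp.~329--371.

\bibitem{Mac} S. F. MacDonald, \emph{Sum of squares decompositions in H\"older spaces}, arXiv:2309.07275 (2023).

\bibitem{MBR} U. Marteau-Ferey, F. Bach, and A. Rudi, \emph{Second order conditions to decompose smooth functions as sums of squares}, SIAM J. Optim., 34 (2024), pp.~616--641.

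\bibitem{Moreau} J.-J. Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France, 93 (1965), pp.~273--299.

\bibitem{PS} R. S. Phillips and L. Sarason, \emph{Elliptic-parabolic equations of the second order}, J. Math. Mech., 17 (1968), pp.~891--917.

\bibitem{Tataru} D. Tataru, \emph{On the Fefferman--Phong inequality and related problems}, Comm. Partial Differential Equations, 27 (2002), pp.~2101--2138.

\bibitem{Whitney} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc., 36 (1934), pp.~63--89.

\bibitem{ZC} W. Zhu and C. Cartis, \emph{Sufficiently regularized nonnegative quartic polynomials are sum-of-squares}, arXiv:2601.20418 (2026).

\end{thebibliography}
\end{document}
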